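\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\sH{\mathcal H}
\def\sJ{\mathcal J}
\def\sS{\mathcal S}
\def\sbs{\subset}
\def\stm{\setminus}
\def\sz#1{\Vert#1\Vert}
\def\gen#1{\langle#1\rangle}

\begin{document}

\title[Maximal invariant measures]
{Real-valued measurable cardinals and maximal invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Invariant measure, Sierpi\'nski's extension problem,
real-valued measurable cardinal, absolutely negligible set}

\begin{abstract}
W.~Sierpi\'nski asked whether Lebesgue measure has a maximal invariant
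extension. A.~Pelc and A.~B.~Kharazishvili asked whether any uncountable
group carries a maximal non-zero $\sigma$-finite left-invariant measure.
For general groups a negative answer was known below the first real-valued
measurable cardinal. We prove it in $ZFC$ for all groups. More generally,
an uncountable transformation group has no maximal invariant or
quasi-invariant measure if some subgroup of the same cardinality acts
freely. For an arbitrary action of an Abelian group, a quasi-invariant
measure is maximal if and only if it measures all sets. We also solve two
related problems of Kharazishvili: every uncountable group is a countable
union of absolutely negligible sets, and contains an absolutely
nonmeasurable set.
\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.}
Primary 28C10; secondary 28A05, 28D05, 03E55.}

\maketitle

\section{Introduction}

Sierpi\'nski's question whether Lebesgue measure on $\R^n$ has a maximal
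isometry-invariant extension was recorded in 1935 in \cite{Sz}. Its version
for abstract groups, raised by A.~Pelc \cite{P} and A.~B.~Kharazishvili
(see \cite{K2,K3}), asks if
\begin{quote}
(S) {\it every non-zero $\sigma$-finite left-invariant measure on an
uncountable group has a proper left-invariant extension.}
\end{quote}

We prove (S) in $ZFC$ (Corollary~\ref{c:groups}). It is a special case of a
theorem on group actions (Theorem~\ref{t:main}).

Let a group $G$ act on a set $X$. By a {\it measure\/} on $X$ we always mean
a non-zero $\sigma$-finite countably additive measure $\mu$ on some
$\sigma$-algebra $\Sigma$ of subsets of $X$. It is {\it universal\/} if every
subset of $X$ is in $\Sigma$. As in \cite{U}, we call the cardinal $|X|$
{\it real-valued measurable\/} if some universal measure on $X$ vanishes on
all points.

\begin{definition}
Suppose $\Sigma$ is $G$-invariant. The measure $\mu$ is {\it invariant\/} if
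$\mu(gA)=\mu(A)$ for all $g\in G$ and $A\in\Sigma$. It is
{\it quasi-invariant\/} if $\mu(A)=0$ implies $\mu(gA)=0$. An invariant
(respectively, quasi-invariant) measure is {\it maximal\/} if it has no
proper invariant (respectively, quasi-invariant) extension.
\end{definition}

A statement about ``maximal measures'' is meant to cover both cases.

The earlier results are of two kinds; see the survey \cite{Z2}. Those of the
first kind apply to arbitrary groups, but exclude large cardinals. They go
back to Sh.~Pkhakadze \cite{Pk} and A.~Hulanicki \cite{H}: an invariant
measure is not maximal if $|G|\le |X|$, all sets of cardinality $<|X|$ have
measure zero, and $|X|$ is not real-valued measurable. Their method proves
(S) for groups whose cardinality is not real-valued measurable.

The results of the second kind hold in $ZFC$, but depend on the algebraic
structure of $G$. Sierpi\'nski's original question was answered in the
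negative by Kharazishvili \cite{K1} for the line, and by K.~Ciesielski and
Pelc \cite{CP} in all dimensions. Ciesielski \cite{C} treated groups of
algebraic transformations, and P.~Zakrzewski \cite{Z1} treated arbitrary
groups of isometries of $\R^n$. The assertion (S) was proved for Abelian
groups \cite{P} and for solvable groups (see \cite{K2}). To our knowledge
the general case has remained open.

Theorem~\ref{t:main} needs neither kind of assumption. It shows that an
uncountable group $G$ has no maximal measure whenever a subgroup of
cardinality $|G|$ acts freely. Besides (S), this gives the two-sided version
of (S). It also extends the Ciesielski--Pelc theorem to every group of Borel
automorphisms of $\R^n$ that contains the translations
(Corollary~\ref{c:borel}).

Our tool is related to a construction of V.~V.~Uspenskij \cite{U}; a similar one occurs
in \cite{DW}. Given a family $\sS=\{U_\a:\a\in A\}$ of subsets of $G$ and a
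universal probability measure $p$ on the index set $A$, put
$$
W(\sS,p,\e)=\{g\in G: p(\{\a\in A: g\notin U_\a\})<\e\}.
$$
In \cite{U}, where $p$ need only be subadditive, these sets serve to refine
group topologies. They give something new only in the presence of large
cardinals, which is just where the method of Pkhakadze and Hulanicki stops.

Indeed, suppose $\mu$ is a maximal measure on an uncountable group $G$.
Write $G$ as the union of a well-ordered chain $\sS$ of subgroups of smaller
cardinality. The classical argument produces a universal probability measure
$p$ on the index set which vanishes on bounded sets. The existence of $p$ is
not contradictory. However, $W(\sS,p,\e)=G$ for every $\e>0$, so the family
$\sS$ can stand in for $G$, although all its members are smaller than $G$.
We show that among such families there is one with the smallest members.
Running the classical argument on that family then gives a contradiction.

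The same method describes maximal measures for actions which are far from
free. For a class of actions that includes all actions of Abelian groups and
all finite-dimensional affine actions, a maximal measure reduces $G$ to a
countable subgroup and extends to a universal quasi-invariant measure
(Theorem~\ref{t:height}). Countable groups were studied by A.~Krawczyk and
Zakrzewski \cite{KZ}.

\begin{definition}[see \cite{K2}]\label{d:neg}
A set $A\sbs X$ is {\it absolutely negligible\/} if every invariant
(respectively, quasi-invariant) measure has an invariant (respectively,
quasi-invariant) extension for which $A$ has measure zero. A set is
{\it absolutely nonmeasurable\/} if it lies in the domain of no
quasi-invariant measure.
\end{definition}

Kharazishvili proved the following two assertions for solvable groups,
acting on themselves by left translations, and asked whether they hold in
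general \cite{K2,K3}.

\smallskip
(N) {\it Every uncountable group is the union of countably many absolutely
negligible sets.}

\smallskip
(V) {\it Every uncountable group has an absolutely nonmeasurable subset.}
\smallskip

\noindent Both are true (Theorems~\ref{t:neg} and~\ref{t:nonmeas}).

Section~2 introduces full families of subgroups and contains the proof of
(S). Section~3 deals with Abelian and affine actions. Section~4 is devoted
to (N) and (V). The proofs use only basic measure theory and the axiom of
choice.

\section{If a large subgroup acts freely, no measure is maximal}

Let $\mu$ be a quasi-invariant measure on $X$. A set is {\it null\/} if it is
contained in a set of measure zero. We write $A\sbs^* B$ if $A\stm B$ is null.
Fix a probability measure $P$ with the same domain and the same null sets as
$\mu$. ``Countable'' includes ``finite'', angle brackets denote the generated
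subgroup, and $\sz E=\max(|E|,\aleph_0)$ for any set $E$.

A map $f$ from $X$ to an arbitrary set is {\it almost invariant\/} if for each
$g\in G$ we have $f(gx)=f(x)$ for almost all $x$. The exceptional null set may
depend on $g$. A subset of $X$ is almost invariant if its characteristic
function is. We shall often use the fact that any function of countably many
almost invariant maps is almost invariant.

All our extensions come from the following device of E.~Marczewski.

\begin{proposition}[\cite{Sz}]\label{p:ideal}
Let $\sJ$ be a $G$-invariant $\sigma$-ideal of subsets of $X$ whose members
have inner measure zero. Then $\mu$ has a quasi-invariant extension $\mu'$ for
which all members of $\sJ$ have measure zero. If $\mu$ is invariant, so is
$\mu'$.
\end{proposition}

\begin{proof}
The sets $B\triangle N$ with $B\in\Sigma$ and $N\in\sJ$ form an invariant
$\sigma$-algebra. Put $\mu'(B\triangle N)=\mu(B)$. If
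$B\triangle N=B'\triangle N'$, then $B\triangle B'$ is a measurable member of
$\sJ$, so it is null and $\mu'$ is well defined. If $B\triangle N$ and
$B'\triangle N'$ are disjoint, then $B\cap B'$ is null for the same reason.
This gives countable additivity. The assertions about invariance follow from
$g(B\triangle N)=gB\triangle gN$.
\end{proof}

Thus for a maximal measure all members of such an ideal are measurable and
null. In particular, a maximal measure is complete. {\it From here through
Proposition~\ref{p:constant} we assume that $\mu$ is maximal.}

\begin{proposition}\label{p:stable}
Suppose a set $Z(C)\sbs X$ is given for every countable subgroup $C$ of $G$.
Assume that $Z(C)\sbs Z(C')$ whenever $C\sbs C'$, and that
$gZ(C)\sbs^* Z(C)$ whenever $g\in C$. Then there is a countable subgroup $C_0$
such that $Z(C_0)$ is measurable and almost invariant, and
$Z(C)\sbs^* Z(C_0)$ for all $C$.
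\end{proposition}

\begin{proof}
Countably many countable subgroups generate a countable subgroup, so the
inner measure $P_*(Z(C))$ attains its maximum at some $C_0$. Choose a
measurable $B\sbs Z(C_0)$ with $P(B)=P_*(Z(C_0))$. For every $C$ the set
$Z(C)\stm B$ has inner measure zero, since otherwise $Z(\gen{C_0,C})$ would
exceed the maximum.

For $g\in G$ we have $gB\sbs^* Z(\gen{C_0,g})$, so the measurable set
$gB\stm B$ is null. As this holds for all $g$, the set $B$ is almost
invariant. Consequently
$$
g(Z(C)\stm B)\sbs^* Z(\gen{C,g})\stm B .
$$
The sets $A$ such that $A\sbs^* Z(C)\stm B$ for some $C$ therefore form an
invariant $\sigma$-ideal of sets of inner measure zero. By
Proposition~\ref{p:ideal} they are all null. Hence $Z(C)\sbs^* B\sbs Z(C_0)$
for every $C$, including $C_0$, and the proposition follows.
\end{proof}

Taking $Z(C)$ independent of $C$, we obtain:

\begin{corollary}\label{c:meas}
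Every almost invariant set is measurable. Hence the image of $P$ under an
almost invariant map $X\to A$ is a universal measure on $A$.\qed
\end{corollary}

A {\it family\/} will now mean a collection $\{H_x:x\in X\}$ of subgroups of
$G$ such that the map $x\mapsto H_x$ is almost invariant. Fix a family
$\{N_x\}$ such that every element of $N_x$ fixes $x$. For
Theorem~\ref{t:main} all $N_x$ will be trivial; the general case is needed in
Section~3.

\begin{definition}
A family $\{H_x\}$ is {\it full\/} if for each $g\in G$ we have
$g\in H_xN_x$ for almost all $x$. A full family $\{H_x\}$ is {\it minimal\/}
if for each full family $\{K_x\}$ we have $\sz{H_x}\le\sz{K_x}$ for almost
all $x$.
\end{definition}

By Corollary~\ref{c:meas}, the map $x\mapsto(H_x,N_x)$ carries $P$ to a
universal measure $p$ on the set of pairs $(H,N)$ of subgroups. If $\sS$
consists of the products $HN$, fullness says that $W(\sS,p,\e)=G$ for all
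$\e>0$. The constant family $H_x=G$ is full.

\begin{proposition}\label{p:minimal}
There exists a minimal full family.
\end{proposition}

\begin{proof}
Given countably many full families $\{H^n_x\}$, let $n(x)$ be the first index
for which $\sz{H^n_x}$ is smallest. The groups $H^{n(x)}_x$ form a full
family, which we call the meet of the given ones.

Suppose that no full family is minimal. Define full families
$\sH^\xi=\{H^\xi_x\}$, $\xi<\omega_1$, starting with the constant family $G$.
Let $\sH^{\xi+1}$ be the meet of $\sH^\xi$ and a full family which shows that
$\sH^\xi$ is not minimal. At a limit step take the meet of all preceding
families. For every $x$ the cardinals $\sz{H^\xi_x}$ do not increase with
$\xi$. So each point lies in only finitely many of the sets
$$
A_\xi=\{x: \sz{H^{\xi+1}_x}<\sz{H^\xi_x}\}.
$$
These sets are not null, and they are measurable by Corollary~\ref{c:meas}.
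For some $\e>0$, infinitely many of them satisfy $P(A_\xi)>\e$. Since $P$ is
finite, some point lies in infinitely many $A_\xi$, a contradiction.
\end{proof}

The next condition says that an element of $G$ can be located, modulo $N_x$,
from a small part of the orbit of $x$.

\smallskip
(R) {\it There are subgroups $L(O)\sbs G$ with $\sz{L(O)}\le\sz O$, one for
each $O\sbs X$, and countable sets $C_g\sbs G$, one for each $g\in G$, such
that for all $x$, $g$ and $O$ the inclusion $C_gx\sbs O$ implies
$g\in L(O)N_x$.}
\smallskip

\begin{proposition}\label{p:countable}
Assume {\rm(R)}. If $\{H_x\}$ is a minimal full family, then $H_x$ is
countable for almost all $x$.
\end{proposition}

\begin{proof}
The set $Y=\{x: H_x\text{ is uncountable}\}$ is almost invariant, and we have
to show that it is null. Well-order $X$, and let $r(x)$ be the least point of
the orbit $H_xx$. For each $g\in G$ and almost all $x$ we have $H_{gx}=H_x$
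and $gx\in H_xN_xx=H_xx$. Hence $r$ is almost invariant.

(a) {\it If $\{K_x\}$ is a family with $\sz{K_x}<|H_x|$ for all $x\in Y$,
then the set $\{x\in Y: x\in K_xr(x)\}$ is null.}

For a countable subgroup $C$ put
$$
Z(C)=\{x\in Y: x\in\gen{C,K_x}r(x)\}.
$$
Since $Y$, $r$ and $x\mapsto K_x$ are almost invariant, these sets satisfy
the assumptions of Proposition~\ref{p:stable}. Take $C_0$ as in that
proposition. The set $B=Z(C_0)$ is almost invariant and contains the set in
question. The map $x\mapsto O_x=\gen{C_0,K_x}r(x)$ is almost invariant too.

Let $h\in G$. For almost all $x\in B$ we have $hx\in B$, and so
$hx\in O_{hx}=O_x$. Given $g\in G$, apply this to the countably many
$h\in C_g$. We get $C_gx\sbs O_x$, and hence $g\in L(O_x)N_x$, for almost all
$x\in B$. Therefore the family which equals $L(O_x)$ on $B$ and $H_x$ outside
$B$ is full. At every point $x\in B$ we have
$$
\sz{L(O_x)}\le\sz{O_x}\le\sz{K_x}<\sz{H_x}.
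$$
By minimality $B$ is null. This proves (a).

(b) For every uncountable subgroup $H$ of $G$ fix an enumeration of order
type $|H|$. For $\xi<|H|$ let $H(\xi)$ be the subgroup generated by the
elements with indices less than $\xi$. These subgroups increase, their union
is $H$, and $\sz{H(\xi)}<|H|$. For $x\in Y$ put
$$
\a(x)=\min\{\xi<|H_x|: r(x)\in H_x(\xi)x\},
$$
and put $\a(x)=0$ outside $Y$. Let $\beta$ be any almost invariant
ordinal-valued map with $\beta(x)<|H_x|$ on $Y$. Apply (a) to the family
which equals $H_x(\beta(x))$ on $Y$ and is trivial elsewhere. We find that
\begin{equation}
\a(x)>\beta(x)\quad\text{for almost all }x\in Y. \tag{$*$}
\end{equation}

We claim that $\a$ itself is almost invariant. Fix $g\in G$. For $x\in Y$ let
$\beta(x)$ be the least $\xi$ such that $g\in H_x(\xi)N_x$. Such a $\xi$ exists
for almost all $x\in Y$; at all other points of $X$ put $\beta(x)=0$. The
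value $\beta(x)$ depends only on the pair $(H_x,N_x)$, so $\beta$ is almost
invariant and $(*)$ applies.

For almost all $x\in Y$ we now have $H_{gx}=H_x$, $r(gx)=r(x)$,
$\a(x)>\beta(x)$, and
$$
H_x(\xi)gx=H_x(\xi)x\quad\text{whenever }\beta(x)\le\xi<|H_x|.
$$
This common orbit misses $r(x)$ for $\xi=\beta(x)$, and contains it for the
first time when $\xi=\a(x)$. Thus $\a(gx)=\a(x)$. Almost everywhere outside
$Y$ both sides are zero, so the claim is proved.

We may therefore take $\beta=\a$ in $(*)$. It follows that $Y$ is null.
\end{proof}

\begin{proposition}\label{p:constant}
Assume {\rm(R)}. There is a countable subgroup $C$ of $G$ such that for each
$g\in G$ we have $g\in CN_x$ for almost all $x$.
\end{proposition}

\begin{proof}
Let $\{H_x\}$ be a minimal full family. Enumerate every countable subgroup
$H$ as $\{h_n(H):n\in\omega\}$, allowing repetitions. The sets
$$
A_{n,g}=\{x: H_x\text{ is countable and }g\in h_n(H_x)N_x\}
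$$
are almost invariant, hence measurable. Since $P$ is finite, for each $n$
there is a countable $D_n\sbs G$ such that
$A_{n,g}\sbs^*\bigcup_{c\in D_n}A_{n,c}$ for all $g\in G$. Let $C$ be
generated by $\bigcup_n D_n$.

Fix $g$. By Proposition~\ref{p:countable}, almost every $x$ lies in some
$A_{n,g}$. So almost every $x$ lies in $A_{n,g}\cap A_{n,c}$ for some $n$ and
some $c\in C$, and then $gN_x=cN_x$.
\end{proof}

It remains to verify (R) in the cases of interest.

\begin{theorem}\label{t:main}
Let an uncountable group $G$ act on a set $X$. Suppose there is a set
$\Ga\sbs G$ with $|\Ga|=|G|$ such that $\{\ga\in\Ga:\ga x=y\}$ is countable
for all $x,y\in X$; for example, $\Ga$ may be a subgroup of cardinality $|G|$
which acts freely. Then every invariant measure on $X$ has a proper invariant
extension, and every quasi-invariant measure has a proper quasi-invariant
extension.
\end{theorem}

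\begin{proof}
Suppose $\mu$ is maximal. Let all $N_x$ be trivial, and choose a map
$\varphi$ of the set $\Ga$ onto $G$. For $O\sbs X$ put
$$
L(O)=\gen{\varphi(\ga):\ga\in\Ga,\ \ga O\cap O\ne\emptyset}.
$$
Each pair of points of $O$ accounts for only countably many $\ga$, so
$\sz{L(O)}\le\sz O$. For $g\in G$ choose $\ga\in\Ga$ with $\varphi(\ga)=g$
and put $C_g=\{e,\ga\}$. If $C_gx\sbs O$, then $\ga x\in\ga O\cap O$ and
$g\in L(O)$. Thus (R) holds. Since $\mu\ne0$, the countable subgroup given by
Proposition~\ref{p:constant} contains every element of $G$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{c:groups}
The assertion {\rm(S)} is true. It remains true for two-sided invariance,
with or without invariance under inversion, and for quasi-invariance in place
of invariance.
\end{corollary}

\begin{proof}
Let $X$ be an uncountable group. In each case the relevant group of
permutations of $X$ has cardinality $|X|$, and we can take for $\Ga$ the left
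translations.
\end{proof}

\begin{corollary}\label{c:borel}
Let $G$ be a group of Borel automorphisms of $\R^n$, $n\ge1$, containing all
translations. Then no $G$-invariant or $G$-quasi-invariant measure on $\R^n$
is maximal.
\end{corollary}

\begin{proof}
There are only $2^{\aleph_0}$ Borel automorphisms, so the translations can
serve as $\Ga$.
\end{proof}

In Theorem~\ref{t:main} it is not enough that $\Ga$ be uncountable. Let $X$
be a group of cardinality $\aleph_1$, and let $G$ be the group of all
permutations of $X$; it contains the left translations. The measure which is
$0$ on countable sets and $1$ on their complements is maximal. Indeed, the
remaining subsets of $X$ form one $G$-orbit. A proper quasi-invariant
extension would measure all of them, and either all or none would be null.
But $X$ is the union of two such sets, and it contains uncountably many
disjoint ones.

Nor is it enough that $G$ be transitive and $|G|=|X|$. If $|X|$ is
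real-valued measurable, a universal measure vanishing on points is invariant
under all permutations with finite support.

\section{Maximal measures for actions of finite height}

In this section we drop the assumption that a large subgroup acts freely.
Maximal measures may then exist, and our aim is to describe them
(Theorem~\ref{t:height}). For $F\sbs X$ let $G_F$ be the pointwise stabilizer
of $F$.

\begin{definition}
Let $F$ be a non-empty subset of a $G$-orbit. Its {\it height\/} $\rho(F)$ is
the supremum of the integers $l$ for which there are subsets
$F=F_0\sbs F_1\sbs\dots\sbs F_l$ of that orbit with pairwise distinct
stabilizers $G_{F_i}$. The action has {\it finite height\/} if
$\rho(\{x\})<\infty$ for every $x\in X$.
\end{definition}

If $G$ is Abelian, all points of an orbit have the same stabilizer, so all
heights are zero. If $G$ acts by affine maps on an $n$-dimensional vector
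space over a field, all heights are at most $n$, since $G_F$ depends only on
the affine hull of $F$.

Suppose the action has finite height. If $F\sbs F'$, then
$\rho(F')\le\rho(F)<\infty$, and the first inequality is strict when
$G_F\ne G_{F'}$. It follows that every $F$ has a finite subset with the same
stabilizer: take a non-empty finite subset of least height.

\begin{proposition}\label{p:height}
If the action has finite height and $\mu$ is maximal, then {\rm(R)} holds for
some family $\{N_x\}$ such that $N_x$ fixes $x$.
\end{proposition}

\begin{proof}
For each $n\in\omega$ apply Proposition~\ref{p:stable} to the sets
$Z_n(C)=\{x:\rho(Cx)\le n\}$. Let $C_0$ be generated by the countably many
resulting subgroups. For every countable subgroup $C\supset C_0$ we have
$\rho(Cx)=\rho(C_0x)$, and hence $G_{Cx}=G_{C_0x}$, for almost all $x$.
Put $N_x=G_{C_0x}$. If $g\in G$ and $C=\gen{C_0,g}$, then
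$$
N_{gx}=G_{Cgx}=G_{Cx}=N_x
$$
for almost all $x$. So $\{N_x\}$ is a family.

Let $O\sbs X$. There are at most $\sz O$ maps from finite subsets of $O$ into
$O$. For each of them which is induced by an element of $G$, choose one such
element, and let $L(O)$ be generated by the chosen elements. Put
$C_g=C_0\cup gC_0$.

Suppose $C_gx\sbs O$. Take a finite $F\sbs C_0x$ with $G_F=N_x$. Both $F$ and
$gF$ lie in $O$, so some $h\in L(O)$ agrees with $g$ on $F$. Then
$h^{-1}g\in N_x$, that is, $g\in L(O)N_x$.
\end{proof}

\begin{theorem}\label{t:height}
Let $\mu$ be a maximal measure for an action of finite height. Then:
\begin{enumerate}
\item there is a countable subgroup $C$ such that for each $g\in G$ we have
$gx\in Cx$ for almost all $x$;
\item $\mu$ extends to a universal measure with the same null sets.
\end{enumerate}
In particular, for such an action a quasi-invariant measure is maximal among
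quasi-invariant measures if and only if it is universal.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{p:height}
and~\ref{p:constant}. For the second, write $C=\{c_n:n\ge1\}$, allowing
repetitions. Well-order $X$, and let $s(x)$ be the least point of $Cx$. By
(1), each map $x\mapsto c_ns(x)$ is almost invariant.
Corollary~\ref{c:meas} shows that
$$
\nu(A)=\sum_{n\ge1}2^{-n}P(\{x:c_ns(x)\in A\})
$$
is a universal probability measure on $X$. We have $\nu(A)=0$ exactly when
$CA$ is $\mu$-null, that is, when $A$ is $\mu$-null. By the Radon--Nikodym
theorem there is a finite, strictly positive, $\Sigma$-measurable function $f$
such that $\mu(A)=\int_Af\,d\nu$ for $A\in\Sigma$. The same formula, for
arbitrary $A\sbs X$, defines the required extension. It is quasi-invariant,
since its null sets are those of $\mu$. This also proves the last assertion.
\end{proof}

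The extension in (2) need not be invariant, even if $\mu$ is. If the
continuum is real-valued measurable, the rational translations of the line
have a maximal invariant measure which is not universal \cite{KZ}.

\begin{corollary}
Let $\mu$ be an invariant or quasi-invariant measure for an action of finite
height. Each of the following conditions implies that $\mu$ is not maximal:
\begin{enumerate}
\item all points are null, and $|X|$ is not real-valued measurable;
\item there is an uncountable set $\Ga\sbs G$ any two distinct elements of
which agree only on a null set.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $\mu$ is maximal, and take $C$ and $\nu$ as above. The existence of
$\nu$ contradicts (1). Assume (2). For every $\ga\in\Ga$ there is $c\in C$
with $\nu(\{x:\ga x=cx\})>0$. Uncountably many $\ga$ share the same $c$, and
the corresponding sets have pairwise null intersections. This is impossible
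for a finite measure.
\end{proof}

\section{On absolutely negligible sets}

We turn to (N) and (V). The minimal family of Section~2 depends on the
measure, whereas (N) requires one cover which serves for all measures. For a
free action we can replace minimality by a finite descent along a fixed chain
of subgroups. Sorting the elements of a group by the length of such a descent
is a known idea; I.~V.~Protasov \cite{Pr} used it to partition groups into
small sets.

\begin{theorem}\label{t:neg}
If an uncountable group $G$ acts freely on $X$, then $X$ is the union of
countably many absolutely negligible sets.
\end{theorem}

\begin{proof}
Let $\lambda=|G|$, and let $G(\xi)$, $\xi<\lambda$, be the chain of subgroups
defined in the proof of Proposition~\ref{p:countable}. Note that
$G(0)=\{e\}$. Well-order $X$, and let $m_\xi(x)$ be the least point of
$G(\xi)x$. For fixed $x$ these points do not increase with $\xi$, so they
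form a finite set
$$
M(x)=\{r_0(x)<r_1(x)<\dots<r_n(x)=x\}.
$$
Put $r_k(x)=x$ for $k>n$. The point $r_0(x)$ is the least point of $Gx$, so
$r_0$ is constant on orbits. For $K\sbs G$ let
$$
E(k,K)=\{x\in X:x\in Kr_k(x)\}.
$$

(a) Suppose $r_k$ is almost invariant for some quasi-invariant measure. Then
$gE(k,K)$ and $E(k,gK)$ differ by a null set for each $g\in G$. Let $K$ be a
subgroup with $|K|<\lambda$. It has uncountably many cosets $gK$, and the
corresponding sets $E(k,gK)$ are disjoint because the action is free. So a
measurable subset of $E(k,K)$ has uncountably many translates with pairwise
null intersections. By $\sigma$-finiteness it is null. Thus $E(k,K)$ has
inner measure zero.

(b) Suppose $\lambda$ has countable cofinality. Fix $\xi<\lambda$. The sets
contained in $E(0,\gen{C,G(\xi)})$ for some countable $C\sbs G$ form an
invariant $\sigma$-ideal. By (a), its members have inner measure zero for
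every quasi-invariant measure. Proposition~\ref{p:ideal} shows that
$E(0,G(\xi))$ is absolutely negligible. As $\xi$ runs over a countable
cofinal subset of $\lambda$, these sets cover $X$.

(c) Suppose $\lambda$ has uncountable cofinality. Let $\mu_0$ be an invariant
or quasi-invariant measure. We construct successive extensions $\mu_k$ of the
same kind such that $r_k$ is almost invariant for $\mu_k$, and the sets
$E(j,G(\xi))$ are $\mu_k$-null for all $j<k$ and $\xi<\lambda$. These
conditions hold for $k=0$.

Given $\mu_k$, consider the sets $A$ such that $A\sbs^* E(k,G(\xi))$ for some
$\xi$. By (a) and the assumption on the cofinality, they form an invariant
$\sigma$-ideal of sets of inner measure zero. Let $\mu_{k+1}$ be the extension
given by Proposition~\ref{p:ideal}.

We check that $r_{k+1}$ is almost invariant for $\mu_{k+1}$. Let
$g\in G(\xi)$, and let $x$ lie outside the null set
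$\bigcup_{j\le k}E(j,G(\xi))$. We have $m_\eta(gx)=m_\eta(x)$ for all
$\eta\ge\xi$, and these points form a common initial segment of $M(x)$ and
$M(gx)$. Its last element $m_\xi(x)$ lies in $G(\xi)x$, so it is none of
$r_0(x),\dots,r_k(x)$. The segment therefore has at least $k+2$ elements,
and $r_{k+1}(gx)=r_{k+1}(x)$.

The set $E(k,\{e\})=\{x:r_k(x)=x\}$ has $\mu_{k+1}$-measure zero. It does not
depend on $\mu_0$, so it is absolutely negligible. These sets, for
$k\in\omega$, cover $X$.
\end{proof}

A measurable subset of an absolutely negligible set has measure zero, since
it has measure zero in an extension. To deduce (V), we encode the cover just
constructed in the translates of a single set.

\begin{theorem}\label{t:nonmeas}
If some uncountable subgroup of $G$ acts freely on $X$, then $X$ has an
absolutely nonmeasurable subset.
\end{theorem}

\begin{proof}
A measure which is quasi-invariant for $G$ is quasi-invariant for every
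subgroup, so we may assume that $G$ itself acts freely. By
Theorem~\ref{t:neg}, $X=\bigcup_{n\ge1}D_n$ with each $D_n$ absolutely
negligible. Take a countably infinite subgroup $C=\{e,c_1,c_2,\dots\}$,
listed without repetitions, and a set $S$ which meets every $C$-orbit in
exactly one point. The sets $cS$, $c\in C$, partition $X$.

By induction choose $a_n,b_n\in C$ so that all the elements $a_n$, $a_nc_n$,
$b_n$ ($n\ge1$) are distinct. Put
$$
A=\bigcup_{n\ge1}a_nS\ \cup\ \bigcup_{n\ge1}b_n(S\cap D_n).
$$
If $x\in S$, then $a_nx\in A$ for all $n$. If $x\in c_nS$, then $a_nx$ lies
in $a_nc_nS$, which misses $A$. This gives the first of the equalities
$$
S=\bigcap_{n\ge1}a_n^{-1}A,\qquad S\cap D_n=S\cap b_n^{-1}A,
$$
and the second holds because $A\cap b_nS=b_n(S\cap D_n)$.

Suppose $A$ is measurable for a quasi-invariant measure. Then every
$S\cap D_n$ is measurable, and hence null. So $S$ is null, and so is $X=CS$.
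This is a contradiction.
\end{proof}

The proof of Theorem~\ref{t:neg} uses the freeness of the whole action, and
we do not know whether this is necessary.

\begin{question}
Under the assumptions of Theorem~\ref{t:main}, is $X$ the union of countably
many absolutely negligible sets?
\end{question}

\end{document}
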